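\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,amscd}
\usepackage[left=3cm,top=2cm,right=3cm,bottom=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ha}{ha}

\begin{document}
\title{On overconvergence in the $p$-adic Heisenberg algebra}
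\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $p$-adic Heisenberg algebra $S$ contains a decreasing family of Banach spaces $S_r$, and Franc and Mason asked how they are related to overconvergent modular forms. We show that for odd $p$ and $1<r<p^{1/(p-1)}$, an overconvergent form of any Serre weight is the character of a state in $S_r$ if and only if it converges wherever the Hasse invariant has valuation at most $\frac{p(p-1)}{p+1}\log_p r$. For $p=2$ we obtain the same threshold, leaving only the boundary case undecided. We also describe the whole image of $S_r$. Finally, for odd $p$ we construct a continuous linear section of the character map that takes forms of weight $k$ to limits of algebraic states whose weights tend to $k$. It lifts every $\Lambda$-adic family of modular forms to a family of states.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
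Graded traces on a vertex operator algebra (VOA) tend to be modular forms. When the VOA is completed $p$-adically, as in \cite{FM1}, they become $p$-adic modular forms. On each side of this correspondence one can measure how close an object is to being algebraic: a form has a radius of overconvergence, and the coefficients of a state have a rate of decay. This paper shows that for the Heisenberg algebra the two measurements agree up to an explicit constant.

Let $S_{\alg}$ be the rank one Heisenberg VOA over $\QQ_p$. For $r\geq1$ let $S_r$ be its completion for the norm that gives size $r^n$ to a monomial of conformal weight $n$. Then $S=S_1$ is the $p$-adic Heisenberg algebra, and the normalized character map $f$ extends by continuity:
\[
\begin{CD}
S_{\alg} @>>> S_r @>>> S\\
@V{f}VV @V{\hat f}VV @V{\hat f}VV\\
\QQ_p[E_2,E_4,E_6] @>>> \hat f(S_r) @>>> M_p.
\end{CD}
\]
The horizontal maps are inclusions, and $M_p$ is the Banach algebra of Serre's $p$-adic modular forms. Let $X$ be Serre's weight space. Following \cite{FM2}, we say that a state has \emph{$X$-weight $k$ in $S_r$} if it is a limit in $S_r$ of algebraic $L[0]$-eigenstates whose eigenvalues tend to $k$ in $X$.

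Franc and Mason \cite[Theorem 1.1]{FM2} lifted the $\Lambda$-adic Eisenstein family to $S$ (see also \cite{BF1}). For $p=2$ they proved that $\hat f(S)$ contains the overconvergent space $M_0^\dagger(7/4)$, and Barake and Franc \cite{BF2} lowered $7/4$ to $1/2$. Recently Barake, Franc, Mason and Nasserden \cite{BFMN} proved that $\hat f(S)=M_p$ for all $p$, and that a form of weight $k$ lifts to an eigenvector for the natural action of $\ZZ_p^\times$ on $S$. Their argument gives no explicit bound on the conformal weights that are used, and their eigenvectors are not constructed as limits of algebraic ones \cite[Questions 1.1 and 1.2]{BFMN}.

Our subject is the middle column of the diagram. Relating it to overconvergence is posed as an open problem in the Introduction of \cite{FM2}. Let $M_k^\dagger(w)$ be the space of forms of weight $k$ that converge where the Hasse invariant has valuation at most $w$, and let $M_k^\dagger=\bigcup_{w>0}M_k^\dagger(w)$. With $\log_p$ the real logarithm to base $p$, put
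\[
\rho=p^{1/(p-1)},\qquad w(r)=\frac{p(p-1)}{p+1}\log_p r.
\]
As $r$ increases from $1$ to $\rho$, $w(r)$ increases from $0$ to $p/(p+1)$, which is the range in which the canonical subgroup exists.

\begin{thm}\label{t:main}
Let $p$ be any prime and let $k\in X$ be even.
\begin{enumerate}
\item If $1\leq r<\rho$ and $w>w(r)$, then every form in $M_k^\dagger(w)$ is the character of a state of $X$-weight $k$ in $S_r$.
\item If $1<r<\rho$, then
\[
\hat f(S_r)\cap M_k^\dagger\subseteq M_k^\dagger(w(r)),
\]
and equality holds when $p$ is odd.
\item Every form of weight $k$ in $\hat f(S_\rho)$ is a classical quasimodular form.
\item If $p$ is odd, $\hat f$ has a continuous linear section $M_p\to S$, independent of $k$, that takes each form of weight $k$ to a state of $X$-weight $k$. In particular, every $\Lambda$-adic family of forms lifts to a $\Lambda$-adic family of such states.
\end{enumerate}
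\end{thm}

For example, when $p=2$ the space $M_0^\dagger(w(r))$ consists of the series $\sum a_nj^{-n}$ with $\abs{a_n}r^{8n}\to0$. The forms $j^{-n}$, $n\geq1$, were lifted to $S_r$ for $r<2^{3/4}$ in \cite{FM2}. By (1) and (3) they lift exactly when $r<2$.

One must intersect with $M_k^\dagger$ in (2), because $E_2$ is the character of an algebraic state and is not overconvergent. The whole image is described in terms of the quasimodular forms
\[
c_0=\sum_{d\geq1}\frac{dq^d}{1-q^d},\qquad
c_n=\sum_{d\geq1}\left(\binom{d+n}{2n}+\binom{d+n-1}{2n}\right)\frac{dq^d}{1-q^d}\quad(n\geq1).
\]
We regard quasimodular forms as polynomial functions on $\CC_p^3$, with coordinates $E_2,E_4,E_6$. Put
\[
\Omega_r=\{\abs{c_0}\leq\rho r^2,\ \ \abs{c_n}\leq r^{2n+2}\text{ for all }n\geq1\}\subseteq\CC_p^3.
\]
Let $\cN_r\subseteq M_p$ be the ring of limits of those sequences in $\QQ_p[E_2,E_4,E_6]$ that converge uniformly on $\Omega_r$.

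\begin{thm}\label{t:image}
Let $r\geq1$.
\begin{enumerate}
\item For every $p$ and every $r'>r$ we have $\hat f(S_{r'})\subseteq\cN_r$ and $\cN_{r'}\subseteq\hat f(S_r)$.
\item If $p$ is odd, $\hat f(S_r)$ consists exactly of the sums
\[
\sum_{m,\mathbf n}t_{m,\mathbf n}\frac{(2m)!}{m!}\,c_0^m\prod_{n\in\mathbf n}c_n,
\qquad \abs{t_{m,\mathbf n}}\,r^{2m}\prod_{n\in\mathbf n}r^{2n+2}\to0,
\]
where $m\geq0$, $\mathbf n$ runs over finite multisets of positive integers, and $t_{m,\mathbf n}\in\QQ_p$.
\end{enumerate}
\end{thm}

The assertions made only for odd $p$ all rest on Section \ref{s:odd}, where each pair of oscillators contributes a power of $2$ that has to be a unit. We have not proved them for $p=2$. We also leave open whether, for $r>1$, the lifts at the boundary radius $w=w(r)$ can be chosen to have an $X$-weight in $S_r$.

The main obstacle in the proofs is that $f$ is not multiplicative, so that lifting a product of $d$ of the $c_n$ costs a factor $C^d$. Now the $c_n$ are the coefficients of the Weierstrass function in a multiplicative coordinate, and the addition law forces $\abs{c_n}\leq r^{2n+2}$ for $n\geq1$ as soon as $c_n=O(r^{2n})$. By compactness, the factor $C^d$ can therefore be traded for an arbitrarily small change in $r$. The constant in $w(r)$ comes from the position of the non-canonical $p$-torsion in the formal group. To control weights we split the oscillators into two independent sets, lift the form using one set, and average against an Eisenstein measure built from the other.

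Several of the tools are known. Indexing oscillators by functions on $\ZZ_p$, the corresponding form of Wick's formula, and averaging lifts over $\ZZ_p^\times$ all appear in \cite{BFMN}. Katz \cite{Katz3} obtained the Eisenstein measure from the Weierstrass function, and \cite{GHH} extends this across the supersingular locus. The differentials used in Section \ref{s:hasse} are the Hodge--Tate differentials by which overconvergent forms are defined in \cite{AIS,Pilloni}.

Section \ref{s:back} fixes notation. Section \ref{s:square} treats the square bracket formalism and proves Theorem \ref{t:main}(3). The two parts of Theorem \ref{t:image} are proved in Sections \ref{s:image} and \ref{s:odd}. Section \ref{s:hasse} compares $\Omega_r$ with the Hasse invariant. Parts (1) and (4) of Theorem \ref{t:main} are proved in Section \ref{s:family}, and part (2) is completed in Section \ref{s:converse}.

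\section{Background and notation}\label{s:back}
We write $\nu$ for the valuation on $\CC_p$ with $\nu(p)=1$, and $\abs{\cdot}=p^{-\nu}$. The letter $K$ denotes a constant, not always the same, that depends only on data fixed beforehand. Legendre's formula gives
\begin{equation}\label{e:leg}
\rho^{1-m}\leq\abs{m!}\leq(m+1)\rho^{-m}\qquad(m\geq1).
\end{equation}

\subsection{Weight space}
An element $k$ of $X=\varprojlim\ZZ/p^m(p-1)\ZZ$ defines a character $a\mapsto a^k$ of $\ZZ_p^\times$. For even $k$, the notation $l\rightsquigarrow k$ means that $l$ runs through even integers tending to $k$ in $X$ and to $+\infty$ in the usual sense.

Given $1<r<\rho$, let $n\geq1$ satisfy $r^{p^{n-1}}<\rho\leq r^{p^n}$, and define $\delta$ by
\[
(\rho\delta)^{-1}=\max_{i\geq0}p^ir^{-p^i}=p^nr^{-p^n}.
\]
Then $p^{-n}\leq\delta<p^{1-n}$. Put $Z_r=\ZZ_p+\{\epsilon\in\CC_p:\abs\epsilon\leq\delta\}$. This is a ring and a union of $p^n$ discs. Each character $x^k$ extends analytically to $Z_r^\times$, with absolute value $1$. As $l\rightsquigarrow k$, $x^l$ converges uniformly on $Z_r$ to the extension of $x^k$ by zero. We need the following version of Amice's theorem \cite{Amice}.

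\begin{lem}\label{l:amice}
Let $1<r<\rho$.
\begin{enumerate}
\item[(a)] For $a\in\CC_p$, the series $(1+u)^a$ converges on $\abs u<1/r$ if and only if $a\in Z_r$. In that case $\abs{\binom am}\leq r^{m-1}$ for $m\geq1$.
\item[(b)] If $\phi$ is analytic and bounded by $1$ on each disc of $Z_r$, then $\phi=\sum b_m\binom{x-1}m$ on $\ZZ_p$, with $\abs{b_m}\leq K(m+1)r^{-m}$.
\end{enumerate}
\end{lem}
\begin{proof}
If $\abs\epsilon\leq\delta$ and $\abs u<1/r$, then $\abs{\epsilon\log(1+u)}<1/\rho$. So for $a\in Z_r$ the series $(1+u)^a-1$ converges and is bounded by $1/r$ on this disc, which bounds its coefficients as stated.

On any disc of $Z_r$, a product of $p^n$ consecutive factors $x-i$ has Gauss norm $\delta\abs{(p^n-1)!}=(r/\rho)^{p^n}$. At a point $a\notin Z_r$ all such products have one and the same larger absolute value. Hence $\lim\abs{\binom am}^{1/m}>r$, which proves (a). For (b), $b_m/m!$ is the sum of the residues of $\phi(x)/((x-1)\cdots(x-m-1))$. The sum of the residues in one disc is bounded by the Gauss norm there. Thus $\abs{b_m}\leq K\abs{m!}(\rho/r)^m$, and \eqref{e:leg} applies.
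\end{proof}

\subsection{Special polynomials}
Put $s=s(z)=e^z+e^{-z}-2$, $e_0=1$, and $e_n(x)=\binom{x+n}{2n}+\binom{x+n-1}{2n}$ for $n\geq1$. Then
\[
e^{xz}+e^{-xz}=2+\sum_{n\geq1}e_n(x)s^n.
\]
For $n\geq1$, $e_n$ is even, has leading term $2x^{2n}/(2n)!$, vanishes at $0,\dots,n-1$, and equals $1$ at $n$. Hence the $e_n$ with $n\geq0$ form a $\ZZ$-basis of the even integer-valued polynomials.

Define linear maps on even polynomials by
\[
\lambda(x^{l-2})=-\frac{B_l}{2l},\qquad \mu(\psi)=\sum_{d\geq1}\psi(d)\frac{dq^d}{1-q^d}.
\]
Then $c_n=\mu(e_n)$, and $\lambda(e^{xz}+e^{-xz})=1/s-1/z^2$.

\subsection{Elliptic modular forms}\label{ss:ell}
The Eisenstein series of even weight $l$ is $G_l=(\lambda+\mu)(x^{l-2})$, and $E_l$ is its multiple with constant term $1$. In particular
\[
E_2=1-24c_0,\qquad E_4=1+240c_1,\qquad E_6=1-504(c_1+12c_2).
\]
For $n\geq1$, $c_n$ lies in $\cM=\QQ_p[E_4,E_6]$. Let $U_d\subseteq\cM$ be the $\ZZ_p$-span of the products $\prod c_{n_i}$ with $n_i\geq1$ and $\sum(2n_i+2)\leq d$, and put
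\[
V_d=\bigoplus_{m\geq0}\frac{(2m)!}{m!}\,c_0^m\,U_{d-2m}.
\]
For $F\in\cM$ let $\norm F_r$ be the infimum of $\max\abs{t_d}r^d$ over all finite expressions $F=\sum t_dF_d$ with $t_d\in\QQ_p$ and $F_d\in U_d$. This norm is submultiplicative. It dominates the supremum on
\[
Y_r=\{y\in\CC_p^2:\abs{c_n(y)}\leq r^{2n+2}\text{ for all }n\geq1\},
\]
and $\Omega_r$ is the product of a disc with $Y_r$. The \emph{Tate points} $(E_2(q),E_4(q),E_6(q))$, $\abs q<1$, lie in $\Omega_1$. So the supremum on $\Omega_r$ dominates the supremum norm of $q$-expansions.

The Weierstrass function is $\wp(z)=z^{-2}+2\sum_{l\geq4}G_lz^{l-2}/(l-2)!$, the sum being over even $l$. Put $D=d/dz$ and
\[
\sX=\wp-\frac1{12}=\frac1s+\sum_{n\geq1}c_ns^n,\qquad \sY=\frac{D\sX-\sX}2.
\]
These satisfy Tate's equation
\begin{equation}\label{e:tate}
\sY^2+a_1\sX\sY=\sX^3+a_4\sX+a_6,\qquad a_1=1,\quad a_4=-5c_1,\quad a_6=-c_1-7c_2,
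\end{equation}
whose invariant differential is $dz$ and whose discriminant is
\begin{equation}\label{e:disc}
\Delta=-a_6+a_4^2+72a_4a_6-64a_4^3-432a_6^2.
\end{equation}
In the parameter $T=-\sX/\sY$, the coefficients of the group law, of $T^2\sX$ and of $dz/dT$ are weighted homogeneous integer polynomials in the $a_i$ \cite[Chapter IV]{Silverman}. Put $u=e^z-1$, so that $s=u^2/(1+u)$, and write
\[
T=\iota(u)=\sum_{n\geq1}\iota_nu^n,\qquad u=\chi(T)=\sum_{n\geq1}\chi_nT^n.
\]
These are inverse isomorphisms between $\widehat{\mathbf G}_m$ and the formal group of \eqref{e:tate}, with $\iota_1=\chi_1=1$. If $p$ is odd, $u^2\sX$ and $-u^3\sY$ have constant term $1$ and $n$th coefficient in $U_n$. Therefore
\begin{equation}\label{e:iota}
\iota_n,\chi_n\in U_{n-1}\qquad(p\text{ odd}).
\end{equation}

\subsection{$p$-adic modular forms}
The ring $M_p$ is the completion of $\cM$ for the supremum norm of $q$-expansions, and it contains $E_2$ as a form of weight $2$ \cite{Serre}. The group $\ZZ_p^\times$ acts continuously on $M_p$ by isometric ring automorphisms $[a]$, with $[a]g=a^kg$ when $g$ has weight $k$ \cite{Katz2}, \cite[Section 6.2]{BFMN}.

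Put $\ell=4,6,p-1$ according as $p=2$, $p=3$, $p\geq5$, and let $H=E_\ell$. For an elliptic curve $E$ over $\overline\QQ_p$ let $\ha(E)\in[0,1]$ be the truncated valuation of its Hasse invariant. If $E$ has good reduction and N\'eron differential $\omega_0$, then
\[
\ha(E)=\min\left(1,\tfrac{p-1}\ell\,\nu(H(E,\omega_0))\right).
\]
For $p=2,3$ this is read off from the formulas $b_2^2-24b_4$ and $b_2^3-36b_2b_4+216b_6$ for $E_4$ and $E_6$. So for $0\leq w<1$ the set
\[
\cT_w=\{y\in\CC_p^2:\abs{H(y)}=1,\ \abs{\Delta(y)}\leq p^{12w/(p-1)}\}
\]
maps onto the locus $\ha\leq w$ of the $j$-line. The space $M_k^\dagger(w)\subseteq M_p$ is the completion of
\[
\{gH^\sigma: g\in\cM\text{ of weight }j,\ \sigma\in\ZZ_p,\ j+\ell\sigma=k\}
\]
for the norm $\sup_{\cT_w}\abs g$. For $k\in\ZZ$ this is Katz's space of forms on that locus \cite{Katz1}, and the other weights are obtained by multiplying by $H^\sigma$. We will use the theorem that $E_2\notin M_2^\dagger$, due to Koblitz \cite{Koblitz} for $p=2,3$ and to Coleman, Gouv\^ea and Jochnowitz \cite{CGJ} for $p\geq5$.

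A \emph{$\Lambda$-adic family} of forms (or states) is a measure on $\ZZ_p^\times$ with values in $M_p$ (or $S$) whose integral against $a^k$ has weight (or $X$-weight) $k$ for every even $k$. The basic example is the following. Put $\gamma=1+2p$. There is a measure $\zeta$ on $\ZZ_p^\times$ with $\int a^ld\zeta=-(1-\gamma^l)(1-p^{l-1})B_l/2l$ for even $l\geq2$ \cite[Chapter 12]{Washington}. Its total mass $\kappa=\frac12(1-\frac1p)\log\gamma$ is nonzero. For a function $\varphi$ on $\ZZ_p^\times$ or $Z_r^\times$ with even part $\varphi^+$, let $\varphi^\flat$ be the extension by zero of $x^{-4}(\varphi^+(x)-\varphi^+(\gamma x))$. Then
\[
\int\varphi\,d\cE=\kappa^{-1}\left(\int\varphi^+d\zeta+\mu(x^2\varphi^\flat)\right)
\]
defines an $M_p$-valued measure, which satisfies
\begin{equation}\label{e:eis}
\int d\cE=1,\qquad\int a^kd\cE=\lim_{l\rightsquigarrow k}\kappa^{-1}(1-\gamma^l)G_l.
\end{equation}

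\subsection{Heisenberg algebras}
We identify $S_{\alg}$ with $\QQ_p[h(-1),h(-2),\dots]$, and products of states are always taken in this polynomial ring. A monomial $h^I$ has conformal weight $\abs I$, and $S_r$ is the completion for the multiplicative norm $\abs{\sum t_Ih^I}_r=\max\abs{t_I}r^{\abs I}$. The normalized character is $f(v)=\Tr o(v)q^{L(0)}/\Tr q^{L(0)}$, where $o(v)$ is the zero mode of $v$.

\section{The square bracket formalism and the operators $a^{L[0]}$}\label{s:square}
\subsection{The character map}
The square bracket modes are defined by $\sum h[n]z^{-n-1}=e^z\sum h(n)(e^z-1)^{-n-1}$. The states $h[-n_1]\cdots h[-n_t]\bone$ form a basis of $L[0]$-eigenstates, with eigenvalues $\sum n_i$. By Mason and Tuite \cite{MT}, the character of such a state is a sum over the perfect matchings of its factors. A pair $h[-m],h[-n]$ contributes the factor $2(-1)^{m-1}G_{m+n}/((m-1)!(n-1)!)$, read as $0$ if $m+n$ is odd.

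For a polynomial $\phi(x)$ put $\bar\phi(x)=\phi(-x)$. Define $h_\phi$ and $\tilde h_\phi$, linearly in $\phi$, by
\[
h_{\binom{x-1}{n-1}}=h(-n),\qquad \tilde h_{x^{n-1}/(n-1)!}=h[-n].
\]
If $\phi$ is integer-valued of degree $n$, then $h_\phi$ is an integer combination of $h(-1),\dots,h(-n-1)$. The following identities are to be read degree by degree in $\phi$.

\begin{lem}\label{l:wick}
We have $\exp(\tilde h_\phi)\bone=\exp(\lambda(\phi\bar\phi)+h_\phi)$ and $f(\exp h_\phi)=\exp\mu(\phi\bar\phi)$.
\end{lem}
\begin{proof}
The creation part of $\sum h[n]z^{-n-1}$ is $\sum_{m\geq1}h(-m)e^z(e^z-1)^{m-1}=h_{e^{xz}}$. So $\tilde h_\phi=h_\phi+\partial_\phi$, where $\partial_\phi$ is a combination of annihilation operators. The commutator of the annihilation part at $z_1$ with the creation part at $z_2$ is $1/s(z_1-z_2)$. Discarding negative powers of $z_1$ subtracts $(z_1-z_2)^{-2}$. Hence $[\partial_\phi,h_\psi]=\lambda(\phi\bar\psi+\bar\phi\psi)$, and the Baker--Campbell--Hausdorff formula gives the first identity. The second follows because the Mason--Tuite formula reads $f(\exp(\tilde h_\phi)\bone)=\exp((\lambda+\mu)(\phi\bar\phi))$.
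\end{proof}

Thus $f(h_{\phi_1}\cdots h_{\phi_t})$ is a sum over perfect matchings, in which a pair contributes $\mu(\phi_i\bar\phi_j+\bar\phi_i\phi_j)$.

\begin{lem}\label{l:upper}
We have $f(h^I)\in V_{\abs I}$.
\end{lem}
\begin{proof}
For the pair $h(-a),h(-b)$ we apply $\mu$ to an even integer-valued polynomial of degree at most $a+b-2$, whose value at $0$ is $2(-1)^{a+b}$. The result lies in $2(-1)^{a+b}c_0+U_{a+b}$. To extract the coefficient of $c_0^m$ in $f(h^I)$, choose the $2m$ factors that produce it. All $(2m-1)!!$ matchings of these factors contribute with the same sign, and $2^m(2m-1)!!=(2m)!/m!$.
\end{proof}

\subsection{Continuity of $a^{L[0]}$}
Write $\Psi_a=a^{L[0]}$, so that $f\Psi_a=[a]f$ for $a\in\ZZ_p^\times$. For $r=1$ the next result is in \cite[Proposition 11.4]{BFMN}.

\begin{lem}\label{l:psi}
Let $r\geq1$ and $a\in\CC_p$. If $\abs a=1$ and $\abs{\binom am}\leq r^{m-1}$ for all $m\geq1$, then $\abs{\Psi_av}_r\leq\abs v_r$ for all $v\in S_{\alg}$.
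\end{lem}
\begin{proof}
Put $\phi_a(x)=a\phi(ax)$. By Lemma \ref{l:wick},
\[
\Psi_a\exp h_\phi=\exp(\lambda(\phi_a\bar\phi_a-\phi\bar\phi)+h_{\phi_a}).
\]
So $\Psi_ah^I$ is a sum over partial matchings of the factors of $h^I$. Use the generating function $(1+u)^{x-1}$ of the polynomials $\binom{x-1}{n-1}$, and put $b(u)=(1+u)^a-1$. An unmatched $h(-n)$ becomes the coefficient of $u^{n-1}$ in $b'(u)\sum_mh(-m)b(u)^{m-1}$. A matched pair $h(-m),h(-n)$ becomes the coefficient of $u_1^{m-1}u_2^{n-1}$ in
\[
\frac{b'(u_1)b'(u_2)}{(b(u_1)-b(u_2))^2}-\frac1{(u_1-u_2)^2}.
\]
The series $b'$, $b/u$ and $(u_1-u_2)/(b(u_1)-b(u_2))$ have their coefficients of degree $i$ bounded by $r^i$. Hence these two contributions have norms at most $r^n$ and $r^{m+n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(3)]
By \eqref{e:leg}, Lemma \ref{l:psi} applies with $r=\rho$ whenever $\abs a=1$. Cauchy's inequality then shows that the projections onto the $L[0]$-eigenspaces have norm at most $1$. So each $v\in S_\rho$ is a convergent sum of algebraic eigenstates $v_j$ of weight $j$. If $\hat f(v)$ has weight $k$, then $\sum_ja^j(b^j-b^k)f(v_j)=0$ for all $a,b\in\ZZ_p^\times$. By Strassmann's theorem every term vanishes. Thus $f(v_j)=0$ unless $j=k$.
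\end{proof}

\subsection{Some special states}
Call a state \emph{even} (or \emph{odd}) if it is a polynomial in the $h_\phi$ with $\phi$ even (or odd). Let $S_r^{\ev}$ be the closure of the even states in $S_r$. If $\phi$ is even and $\psi$ is odd, then $\phi\bar\psi+\bar\phi\psi=0$. The formulas above show that $\Psi_a$ preserves both subrings, and that
\begin{equation}\label{e:mult}
f(vv')=f(v)f(v'),\qquad\Psi_a(vv')=\Psi_a(v)\Psi_a(v')\qquad(v\text{ even},\ v'\text{ odd}).
\end{equation}
In the next two proofs the $\epsilon_i$ are commuting variables with $\epsilon_i^2=0$, and square brackets extract a coefficient.

\begin{lem}\label{l:even}
Put $C=\rho^2/\abs2$. The form $c_0^mc_{n_1}\cdots c_{n_d}$ is the character of an even state $v$ such that, for all $r\geq1$,
\[
\abs v_r\leq(m+1)(\rho r^2)^m\prod_{i=1}^d\left(Cr^{2n_i+2}\right).
\]
\end{lem}
\begin{proof}
Put $\phi=(1+\sum\epsilon_ie_{n_i})^{1/2}$ and
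\[
v=\frac{m!}{(2m+2d)!}\,[\epsilon_1\cdots\epsilon_d]\,h_\phi^{2m+2d}.
\]
Since $\mu(\phi\bar\phi)=c_0+\sum\epsilon_ic_{n_i}$, Lemma \ref{l:wick} gives the required character. The state $2^d[\epsilon_1\cdots\epsilon_d]h_\phi^{2m+2d}$ is an integer combination of monomials of conformal weight at most $2m+\sum(2n_i+2)$. Now use \eqref{e:leg}.
\end{proof}

\begin{lem}\label{l:oddstate}
Let $g$ be a monomial in $G_4,G_6$ of weight $d$. There is a linear map $\Theta_g$, from pairs $(t,\psi)$ consisting of a scalar and an even polynomial to odd states, with these properties:
\begin{enumerate}
\item[(a)] $f(\Theta_g(t,\psi))=g\cdot(t+\mu(x^2\psi))$;
\item[(b)] $\Theta_g(-B_l/2l,x^{l-4})$ has $L[0]$-weight $d+l$ for even $l\geq4$;
\item[(c)] $\Theta_g(t,\psi)=tv_0+\sum_{i\geq1}v_ih_{x^{2i-1}\psi}$ for finitely many fixed odd states $v_i$.
\end{enumerate}
In particular, every element of $\cM$ is the character of an odd state.
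\end{lem}
\begin{proof}
Write $g=G_{l_1}\cdots G_{l_{n-1}}$. Put $(t_i,\psi_i)=(-B_{l_i}/2l_i,x^{l_i-4})$ for $i<n$ and $(t_n,\psi_n)=(t,\psi)$. With $\phi=x(1-\sum\epsilon_i\psi_i)^{1/2}$, define
\[
\Theta_g(t,\psi)=[\epsilon_1\cdots\epsilon_n\tau^{2n}]\exp\Bigl(\tau^2\bigl(-\lambda(x^2)+\textstyle\sum\epsilon_it_i\bigr)+\tau h_\phi\Bigr).
\]
We have $\phi\bar\phi=-x^2+\sum\epsilon_ix^2\psi_i$. By Lemma \ref{l:wick} the character is $\prod(t_i+\mu(x^2\psi_i))$, which is (a). In case (b) the exponential equals $\exp(\tau\tilde h_\phi)\bone$, so the coefficient has weight $4n+\sum\deg\psi_i=d+l$. For (c), note that $\epsilon_n$ occurs only in the terms $\epsilon_nt$ and $\epsilon_nh_{x^{2i-1}\psi}$.
\end{proof}

\section{The image of the character map}\label{s:image}
\subsection{The domains $Y_r$}
The following lemma says that convergence of $\wp$ on a disc already implies sharp bounds for its coefficients.

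\begin{lem}\label{l:rigid}
Let $r\geq1$, and let $y$ be a point of the $(E_4,E_6)$-plane over a complete algebraically closed extension of $\QQ_p$. The following conditions at $y$ are equivalent:
\begin{enumerate}
\item[(a)] the power series $u^2\sX$ converges on $\abs u<1/r$;
\item[(b)] $\abs{c_n}\leq r^{2n+2}$ for all $n\geq1$;
\item[(c)] $\abs{a_4}\leq r^4$, $\abs{a_6}\leq r^6$, and $\abs{\chi_n}\leq r^{n-1}$ for all $n$.
\end{enumerate}
\end{lem}
\begin{proof}
Assume (a). Let $F\neq0$ be the determinant with rows $(1,\wp(z_i),\wp'(z_i))$, $i=1,2,3$. By the Frobenius--Stickelberger formula, $F$ is a constant multiple of
\[
\sigma(z_1+z_2+z_3)\prod_{i<j}\sigma(z_i-z_j)\prod_i\sigma(z_i)^{-3},
\]
where $\sigma$ is Weierstrass's function. With $D_i=\partial/\partial z_i$ this gives the formal identity
\[
D_1(D_2F/F)=\sX(z_1-z_2)-\sX(z_1+z_2+z_3).
\]
Fix $t<1/r$ and put $u_i=e^{z_i}-1$. By (a), $F$ is meromorphic on the polydisc $\abs{u_i}\leq t$. The derivation $D_i=(1+u_i)\partial/\partial u_i$ multiplies the Gauss norm of a meromorphic function by at most $1/t$. So the left side has norm at most $t^{-2}$. The same holds for $1/s(z_1-z_2)$ and $1/s(z_1+z_2+z_3)$. Subtract these polar terms and then set $u_1=u_2=0$. We find that $\sum_{n\geq1}c_ns^n$ has norm at most $t^{-2}$ on $\abs u\leq t$. Letting $t\to1/r$, its $u^m$-coefficient is bounded by $r^{m+2}$. Since $c_n$ is an integer combination of the coefficients with $m\leq2n$, (b) follows.

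Assume (b). The bounds on $a_4,a_6$ are immediate. For $0<\abs u<1/r$ we have $\abs\sX=\abs u^{-2}>r^2$. Then \eqref{e:tate} gives $\abs\sY^2=\abs\sX^3$. So $\iota=-\sX/\sY$ is analytic on the disc, with $\abs{\iota(u)}=\abs u$. Hence $\abs{\iota_n}\leq r^{n-1}$, and the inverse series satisfies the same bounds.

Assume (c). Then $\abs{\iota_n}\leq r^{n-1}$, and the $T^n$-coefficient of $T^2\sX$ is bounded by $r^n$. This gives (a).
\end{proof}

\begin{lem}\label{l:nbhd}
Let $1\leq r<r'$ and $C\geq1$. For $N$ sufficiently large, the set
\[
W_N=\{y:\abs{c_n(y)}\leq Cr^{2n+2}\text{ for }1\leq n\leq N\}
\]
is contained in $Y_{r'}$.
\end{lem}
\begin{proof}
Fix $r<r_1<r'$. Choose $n_0$ such that $n(r_1/r')^n<1/(\rho r')$ for $n>n_0$. In the Berkovich plane, consider the open set $O$ defined by
\[
\abs{a_4}<r_1^4,\qquad\abs{a_6}<r_1^6,\qquad\abs{\chi_n}<r_1^{n-1}\quad(2\leq n\leq n_0).
\]
At a point of $O$, let $\tilde\chi=\sum_{n\leq n_0}\chi_nT^n$ and $\varepsilon(T)=z(T)-\log(1+\tilde\chi)$. Then $\varepsilon=O(T^{n_0+1})$, and the $T^{n-1}$-coefficient of $\varepsilon'$ is bounded by $r_1^{n-1}$. So $\varepsilon$ has norm less than $1/(\rho r')$ on $\abs T\leq1/r'$. It follows that $\chi=\tilde\chi+(1+\tilde\chi)(e^\varepsilon-1)$ has norm at most $1/r'$ there. Thus every point of $O$ satisfies Lemma \ref{l:rigid}(c) for $r'$.

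A Berkovich point of $\bigcap W_N$ satisfies Lemma \ref{l:rigid}(a) for $r$, hence also (c), and so it lies in $O$. The $W_N$ with $N\geq2$ are compact and decreasing. Therefore one of them is contained in $O$.
\end{proof}

\subsection{Lifting analytic functions}
\begin{prop}\label{p:lift}
If $1\leq r<r'$, then $\cN_{r'}\subseteq\hat f(S_r^{\ev})$.
\end{prop}
\begin{proof}
Choose $r_1\in p^{\QQ}$ with $r<r_1<r'$, and take $C$ as in Lemma \ref{l:even}. By Lemma \ref{l:nbhd}, for some $N\geq2$ the set
\[
W=\{\abs{c_0}\leq\rho r_1^2,\ \ \abs{c_n}\leq Cr_1^{2n+2}\text{ for }1\leq n\leq N\}
\]
lies in $\Omega_{r'}$. It contains the Tate points. It is a Weierstrass domain in a polydisc, so its affinoid algebra is reduced, and hence complete for the supremum norm \cite[Theorem 6.2.4/1]{BGR}. Each element of $\cN_{r'}$ can therefore be written as $\sum t_{\mathbf m}c_0^{m_0}\cdots c_N^{m_N}$, with $t_{\mathbf m}\in\QQ_p$ and
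\[
\abs{t_{\mathbf m}}(\rho r_1^2)^{m_0}\prod_{n=1}^N(Cr_1^{2n+2})^{m_n}\to0.
\]
Lift each monomial by Lemma \ref{l:even}. Since $(m_0+1)(r/r_1)^{2m_0}$ is bounded, the resulting series converges in $S_r^{\ev}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:image}(1)]
We have $\abs{(2m)!/m!}\leq\abs{m!}\leq(m+1)\rho^{-m}$. So Lemma \ref{l:upper} bounds $f(h^I)$ on $\Omega_r$ by $(\abs I+1)r^{\abs I}\leq K(r')^{\abs I}$. This gives the first inclusion, and Proposition \ref{p:lift} gives the second.
\end{proof}

\section{The image when $p$ is odd}\label{s:odd}
In this section $p$ is odd. To avoid any loss of radius we work in the graded $\FF_p$-algebra
\[
\bar U=\bigoplus_dU_d/(pU_d+U_{d-1}).
\]
It is generated by the classes $\bar c_n$, of degree $2n+2$. For $0\leq j<m$ and $m\geq2$, let $\bar c_{m,j}$ denote the generator of degree $p^m-p^j$. Fix $m_0\geq2$. Call a product of the $\bar c_{m,j}$ with $m\geq m_0$ \emph{admissible} if no factor occurs more than $p-1$ times, and let $\mathcal A$ be the span of the admissible products.

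\begin{lem}\label{l:span}
There are finitely many homogeneous $\bar g_\alpha\in\bar U$ with $\bar U=\sum_\alpha\bar g_\alpha\mathcal A$.
\end{lem}
\begin{proof}
By \eqref{e:iota} we may take the classes of highest degree in the identities of Subsection \ref{ss:ell}. This replaces $a_1$ by $0$, $\widehat{\mathbf G}_m$ by $\widehat{\mathbf G}_a$, and $\sX$ by $u^{-2}+\sum\bar c_nu^{2n}$. So the cubic $\sY^2=\sX^3+\bar a_4\sX+\bar a_6$ over $\bar U$ has additive formal group, with additive coordinate $u$. Smooth and nodal cubics have finite height, so every fibre is cuspidal. Hence the ideal $\mathfrak n$ is nilpotent, where $\mathfrak n=(\bar a_4,\bar a_6)$ for $p\geq5$ and $\mathfrak n=(\bar a_4)$ for $p=3$.

For $p\geq5$ put $U'=\bar U/\mathfrak n$ and $b=0$. For $p=3$ put $U'=(\bar U/\mathfrak n)[b]/(b^3-\bar a_6)$. Over $U'$ the cubic is $\sY^2=(\sX+b)^3$, and $t=-(\sX+b)/\sY$ is a second additive coordinate. Therefore
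\[
u=A(t)=t+\sum_{i\geq1}\beta_it^{p^i},\qquad t^{-2}=u^{-2}+b+\sum_{n\geq1}\bar c_nu^{2n}
\]
for some $\beta_i\in U'$, and the $\beta_i$ generate $U'$. Since $A'=1$,
\[
\bar c_{m,j}=\Res\,t^{-2}A^{1+p^j-p^m}dt=[t^{p^m+1}]\,A^{1+p^j}=
\begin{cases}2\beta_m&j=0,\\ \beta_{m-j}^{p^j}&j\geq1.\end{cases}
\]
Writing exponents in base $p$, we see that the image of $\mathcal A$ in $U'$ is the subring generated by the $\beta_i^{p^j}$ with $i+j\geq m_0$. The ring $U'$ is a finite module over this subring, and so is its direct summand $\bar U/\mathfrak n$. The lemma follows because $\mathfrak n$ is finitely generated and nilpotent.
\end{proof}

\begin{lem}\label{l:digits}
Suppose $m_0$ is sufficiently large. Then each admissible product of degree $d$ is, up to a unit, the class of $f(\prod h_{e_{n_i}})\in U_d$ for some $n_i\geq1$ with $\sum(2n_i+1)=d$.
\end{lem}
\begin{proof}
For positive even $a,b$, the pair $h_{e_{a/2}},h_{e_{b/2}}$ contributes $2\mu(e_{a/2}e_{b/2})\in U_{a+b+2}$. Comparing leading terms, its class is $4\binom{a+b}a\bar c_{(a+b)/2}$. By Kummer's theorem the binomial coefficient is a unit exactly when adding $a$ and $b$ in base $p$ involves no carry.

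Index the possible factors of an admissible product by triples $\tau=(m,j,i)$ with $m\geq m_0$, $0\leq j<m$ and $1\leq i<p$. For each $\tau$ choose
\[
P_\tau\subseteq\{1,2,3\}\setminus\{j\},\qquad Q_\tau\subseteq\{4,\dots,m-1\}\setminus\{j\},
\]
of sizes $2$ and $3$, with all the $Q_\tau$ distinct. This can be done in order of increasing $m$, provided that $\binom{m-5}3>pm^2$ for $m\geq m_0$. Put $A_\tau=P_\tau\cup Q_\tau$ and
\[
a_\tau=(p-1)\sum_{n\in A_\tau}p^n,\qquad b_\tau=p^m-p^j-2-a_\tau.
\]
In positions $1,\dots,m-1$ the digits of $p^m-p^j-2$ are $p-1$, except for a digit $p-2\geq1$ in position $j$ when $j\geq1$. So $a_\tau$ and $b_\tau$ are positive and even, they add without carry, and $b_\tau$ has a nonzero digit in each of these positions outside $A_\tau$.

Given a finite set of triples, consider a perfect matching of their numbers $a_\tau,b_\tau$ in which no pair has a carry. Any two sets $P_\tau$ meet, so no two $a$'s are matched. Thus $a_\tau$ is matched with $b_{\pi(\tau)}$ for some permutation $\pi$. If $m(\pi(\tau))\geq m(\tau)$, then $A_\tau\subseteq A_{\pi(\tau)}$, which forces $\pi(\tau)=\tau$. So $\pi$ strictly decreases $m$ at each point that it moves, and it must be the identity. Hence only one matching contributes to the class of $f(\prod_\tau h_{e_{a_\tau/2}}h_{e_{b_\tau/2}})$, and it gives a unit times the required product.
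\end{proof}

Let $S^{\ev}(d)$ be the $\ZZ_p$-span of the products $\prod h_{e_{n_i}}$ with $n_i\geq0$ and $\sum(2n_i+1)\leq d$. Its elements satisfy $\abs v_r\leq r^d$.

\begin{prop}\label{p:exact}
There are finitely many forms $g_\alpha\in U_{d_\alpha}$ such that, for all $d$,
\[
V_d=\sum_\alpha g_\alpha\,f(S^{\ev}(d-d_\alpha)).
\]
\end{prop}
\begin{proof}
Take $m_0$ as in Lemma \ref{l:digits}, and let $g_\alpha$ lift $\bar g_\alpha$. The right side lies in $V_d$ by Lemma \ref{l:upper}. Let $J_d\subseteq U_d$ be the part of it obtained from products with all $n_i\geq1$. The last two lemmas give $U_d=J_d+pU_d+U_{d-1}$. By induction on $d$ and Nakayama's lemma, $J_d=U_d$.

Only a pair $h_{e_0},h_{e_0}$ contributes $c_0$. So if $v$ is a product with all $n_i\geq1$, then $f(h_{e_0}^{2m}v)$ is $\frac{(2m)!}{m!}c_0^mf(v)$ plus terms of lower degree in $c_0$. Induction on the degree in $c_0$ finishes the proof.
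\end{proof}

\begin{proof}[Proof of Theorem \ref{t:image}(2)]
Lemma \ref{l:upper} shows that every character has the stated form. Conversely, Lemma \ref{l:oddstate} provides odd states with characters $g_\alpha$. By Proposition \ref{p:exact} and \eqref{e:mult}, each element of $V_d$ is then the character of a state with $\abs v_r\leq Kr^d$, where $K$ is independent of $d$. So the given series can be lifted term by term.
\end{proof}

\section{The Hasse invariant on $Y_r$}\label{s:hasse}
Throughout this section $1<r<\rho$. Put $r_*=r^{p/(p+1)}$, so that $\cT_{w(r)}$ is defined by $\abs H=1$ and $\abs\Delta\leq r_*^{12}$.

\subsection{Powers of $\Delta$}
\begin{lem}\label{l:delta}
We have $\norm{H-1}_r<1$, and $\norm{\Delta^m}_r\leq Kr_*^{12m}$ for all $m$. In particular $Y_r\subseteq\cT_{w(r)}$.
\end{lem}
\begin{proof}
Recall that $r^{p-1}<p$. If $p\geq5$, then $H-1\in pU_{p-1}$ by the von Staudt--Clausen theorem. For $p=2,3$ use the formulas for $E_4,E_6$ in Subsection \ref{ss:ell}. This proves the first claim. When $p=2$, each term of \eqref{e:disc} has norm at most $r^8=r_*^{12}$, which proves the second.

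Let $p$ be odd. Multiplication by $p$ in the formal group is
\[
\sum\pi_nT^n=\iota\bigl((1+\chi(T))^p-1\bigr),
\]
where $\pi_n\in\ZZ[a_1,a_4,a_6]$ has weight $n-1$. Give a series $\sum F_nT^n$ the norm $\sup\norm{F_n}_rr^{-n}$. By \eqref{e:iota}, $\chi$ has norm at most $1/r$. So $(1+\chi)^p-1$ has norm at most $r^{-p}$, and so does its image under $\iota$. Hence
\[
\norm{\pi_p}_r\leq1,\qquad\norm{\pi_{p^2}}_r\leq r^{p^2-p}=r_*^{p^2-1}.
\]
If $p\geq5$, the only common zero of $a_1,\pi_p,\pi_{p^2}$ over $\overline\FF_p$ is the origin. So $\ZZ_p[a_1,a_4,a_6]$ is a finite graded module over $\ZZ_p[a_1,\pi_p,\pi_{p^2}]$. After setting $a_1=1$, each of its elements of weight $d$ therefore has norm at most $Kr_*^d$. This applies to $\Delta^m$.

If $p=3$, the coefficient of $a_4^2$ in $\pi_9$ is a unit, because $\sY^2=\sX^3+\sX$ has height two. The other terms of $\pi_9$ lie in $U_6$. So $\norm{a_4^2}_r\leq r^6$, and $\norm{a_4^i}_r\leq r^{3i+1}$. Expanding the $m$th power of \eqref{e:disc} gives $\norm{\Delta^m}_r\leq r^{9m+1}$, as required.
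\end{proof}

\begin{cor}\label{c:contain}
We have $M_k^\dagger(w(r))\subseteq\cN_r$. If $p$ is odd, then $M_k^\dagger(w(r))\subseteq\hat f(S_r)$.
\end{cor}
\begin{proof}
The series $H^\sigma=\sum\binom\sigma n(H-1)^n$ converges for $\norm\cdot_r$, with norm at most $1$. In view of Theorem \ref{t:image}(2), both claims follow once we show that $\norm g_r\leq K\sup_{\cT_{w(r)}}\abs g$ for $g\in\cM$.

The forms $H,\Delta$ vanish together only at the origin. So $\cM$ has a finite basis $b_i$ over $\QQ_p[H,\Delta]$. Write $g=\sum F_ib_i$. On $\QQ_p[H,\Delta]$ the supremum over $\cT_{w(r)}$ is the multiplicative Gauss norm with radii $1$ and $r_*^{12}$. The traces $\Tr(gb_j)$ have Gauss norm at most $K\sup\abs g$. Inverting the fixed matrix $(\Tr(b_ib_j))$ gives such a bound for the $F_i$. Lemma \ref{l:delta} now bounds $\norm{F_i}_r$.
\end{proof}

\subsection{Points of $Y_r$}
Let $a\in\CC_p^\times$ act on points by $F(a\cdot y)=a^jF(y)$ for $F$ of weight $j$. Then $\wp_{a\cdot y}(z)=a^2\wp_y(az)$. By Lemmas \ref{l:amice}(a) and \ref{l:rigid}, $Z_r^\times$ preserves $Y_r$. Put
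\begin{equation}\label{e:R}
R_y(z)=\wp_y(z)-\gamma^2\wp_y(\gamma z)=2\sum_{l\geq4}(1-\gamma^l)G_l(y)\frac{z^{l-2}}{(l-2)!}.
\end{equation}

Let $E/\overline\QQ_p$ have $\ha(E)\leq w(r)$. Choose a semistable minimal model, with formal group $\hat E$, parameter $t$ and differential $\omega_0$. By Tate's duality \cite{Tate}, every character of $\hat E[p^N]$ extends to a homomorphism $\hat E\to\widehat{\mathbf G}_m$ over the integers of $\CC_p$. Choose such a homomorphism $\theta_0=1+\varpi t+\cdots$ that is nontrivial on the canonical subgroup. Then $\log\theta_0=\varpi\log_{\hat E}$ and $\varpi\neq0$. We call the point $y\in\CC_p^2$ attached to $(E,\varpi\omega_0)$ a \emph{special point}. The Tate points with $0\neq q\in\overline\QQ_p$ give examples.

\begin{prop}\label{p:special}
Every special point $y$ lies in $Y_r$. There is a constant $K$, independent of $y$, such that for every polynomial $\psi$ over $\CC_p$,
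\begin{equation}\label{e:dist}
\abs{(\psi(D)R_y)(0)}\leq K\sup_{Z_r}\abs\psi.
\end{equation}
\end{prop}
\begin{proof}
Put $\eta=\ha(E)$, $\alpha=\log_pr$ and $\beta=\alpha-\eta/(p-1)$. By the Newton polygon of multiplication by $p$ \cite[Chapter 3]{Katz1}, the nonzero points of the canonical subgroup have $\nu(t)=(1-\eta)/(p-1)$. Any other nonzero points of $\hat E[p]$ have $\nu(t)=\eta/(p(p-1))$. The inequalities $\eta\leq w(r)$ and $r<\rho$ say precisely that
\[
\frac{\eta}{p(p-1)}\leq\beta<\frac{1-\eta}{p-1}.
\]
So the $p$-torsion of the group $B=\{\nu(t)>\beta\}$ is the canonical subgroup. The kernel of $\theta_0$ is $p$-power torsion, so $\theta_0$ is injective on $B$. An injective analytic map on a disc is an isomorphism onto a disc, and it scales distances by a constant, here $\abs\varpi$. The nonzero canonical points go to primitive $p$th roots of unity, so $\nu(\varpi)=\eta/(p-1)$. Hence $u=\theta_0(t)-1$ identifies $B$ with the disc $\abs u<1/r$. Now $\wp_y=\varpi^{-2}(x_0+b_2/12)$, where $x_0$ is the $x$-coordinate of the minimal model and $t^2x_0$ is an integral power series. So $y$ satisfies Lemma \ref{l:rigid}(a).

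The same formula shows that $R_y$ is a power series in $t$ with coefficients bounded by $\rho^2/\abs{12}$. Fix $N$ with $p^{-N}\rho\leq\delta$. Decompose $R_y$ into eigenfunctions for translation by $\hat E[p^N]$:
\[
R_y=\sum_\theta\theta\cdot(F_\theta\circ[p^N]).
\]
Here $\theta$ runs over extensions of the characters of $\hat E[p^N]$, and $F_\theta$ is a power series with coefficients bounded by $K=p^{2N}\rho^2/\abs{12}$. The invariant derivation $\varpi D$ preserves integral power series, and $D(F\circ[p^N])=p^N(DF)\circ[p^N]$. Thus $D^i(F_\theta\circ[p^N])$ is bounded by $K\delta^i$.

Each $\theta$ has the form $e^{az}=(1+u)^a$ and converges on $B$. So $a\in Z_r$ by Lemma \ref{l:amice}(a). Finally $\psi(D)(\theta F)=\theta\,\psi(a+D)F$, and the coefficient of $D^i$ in $\psi(a+D)$ is bounded by $\delta^{-i}\sup_{Z_r}\abs\psi$. This proves \eqref{e:dist}.
\end{proof}

Let $Y_r^\circ\subseteq Y_r$ be the union of the $Z_r^\times$-orbits of the special points. Since $R_{a\cdot y}(z)=a^2R_y(az)$, inequality \eqref{e:dist} holds on all of $Y_r^\circ$. The image of $Y_r^\circ$ in the locus $\ha\leq w(r)$ is dense, and $\abs H=1$ on $Y_r^\circ$. Therefore
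\begin{equation}\label{e:sup}
\sup_{Y_r^\circ}\abs g=\sup_{\cT_{w(r)}}\abs g\qquad\text{for homogeneous }g\in\cM.
\end{equation}

\section{$X$-weights and $\Lambda$-adic families of states}\label{s:family}
Suppose that either $r=r'=1$ or $1\leq r<r'<\rho$. In the first case let $\mathcal F$ be the space of continuous functions on $\ZZ_p^\times$. In the second let it be the space of functions on $Z_{r'}^\times$, defined over $\QQ_p$, that are analytic on each disc. Give $\mathcal F$ the supremum norm.

Let $g$ be a monomial in $G_4,G_6$ of weight $d$. We extend $\psi\mapsto h_\psi$, and hence $\Theta_g$, to continuous functions by Mahler's theorem. Define a measure with values in the closure of the odd states by
\[
\int\varphi\,d\cE_g=\kappa^{-1}\Theta_g\left(\int\varphi^+d\zeta,\ \varphi^\flat\right).
\]
By Lemmas \ref{l:amice}(b) and \ref{l:oddstate}(c), this is a bounded map $\mathcal F\to S_r$. We have $\hat f\circ\cE_g=g\,\cE$. For even $k$ we also have, in $S_r$,
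\begin{equation}\label{e:limit}
\int a^kd\cE_g=\lim_{l\rightsquigarrow k}\kappa^{-1}(1-\gamma^l)\,\Theta_g(-B_l/2l,x^{l-4}).
\end{equation}
By Lemma \ref{l:psi}, the $\Psi_a$ define a continuous action of $\ZZ_p^\times$ on $S$ by isometries. For $v\in S_1^{\ev}$ put
\[
\Pi_{k,g}(v)=\int a^{k-d}\,\Psi_a^{-1}(v)\,d\cE_g(a).
\]

\begin{prop}\label{p:average}
The map $\Pi_{k,g}$ is bounded from $S_{r'}^{\ev}$ to $S_r$. Every finite sum $\sum\Pi_{k,g_\alpha}(v_\alpha)$ with $v_\alpha\in S_{r'}^{\ev}$ has $X$-weight $k$ in $S_r$.
\end{prop}
\begin{proof}
For algebraic $v$, write $a^{k-d}\Psi_a^{-1}v=\sum\varphi_I(a)h^I$. Lemmas \ref{l:amice}(a) and \ref{l:psi} bound the norm of $\varphi_I\in\mathcal F$ by $(r')^{-\abs I}\abs v_{r'}$. Since $\Pi_{k,g}(v)=\sum h^I\int\varphi_I\,d\cE_g$, the first claim follows.

If $v=\sum v_j$ is the decomposition into $L[0]$-eigenstates, then
\[
\Pi_{k,g}(v)=\sum_{j\text{ even}}v_j\int a^{k-d-j}d\cE_g.
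\]
By \eqref{e:limit}, Lemma \ref{l:oddstate}(b) and \eqref{e:mult}, this is the limit as $l\rightsquigarrow k$ of algebraic eigenstates of weight $l$. The same then holds for finite sums of such states. The second claim follows by continuity, because the set of states of $X$-weight $k$ in $S_r$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(1)]
Choose $r<r'<r''<\rho$ with $w(r'')\leq w$. By Corollary \ref{c:contain} and Proposition \ref{p:lift}, a form $g\in M_k^\dagger(w)$ equals $\hat f(v)$ for some $v\in S_{r'}^{\ev}$. The state $\Pi_{k,1}(v)$ has $X$-weight $k$ in $S_r$. By \eqref{e:mult} and \eqref{e:eis}, its character is $\int a^k[a^{-1}]g\,d\cE=g\int d\cE=g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(4)]
The Main Theorem of \cite{BFMN} says that, for odd $p$, $\hat f$ maps the unit ball of $S$ onto that of $M_p$. By Lemma \ref{l:upper}, the latter ball is the closure of $\ZZ_p[c_0,c_1,\dots]$. The generator $c_0$ may be omitted. Indeed, if $\psi$ is the indicator function of $\ZZ_p\setminus p^m\ZZ_p$, then $c_0\equiv\mu(\psi)\pmod{p^m}$, and $\psi$ is a uniform limit of $\ZZ_p$-combinations of the $e_n$ with $n\geq1$.

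By Proposition \ref{p:exact} and successive approximation, $M_p=\sum_\alpha g_\alpha\hat f(S_1^{\ev})$. We may replace the $g_\alpha$ by the monomials in $G_4,G_6$ that occur in them, and we now write $d_\alpha$ for their weights. A continuous linear surjection of Banach spaces over $\QQ_p$ splits, because its target has an orthonormal basis for an equivalent norm. So there are bounded linear maps $s_\alpha\colon M_p\to S_1^{\ev}$ with $g=\sum g_\alpha\hat f(s_\alpha g)$. Define
\[
\Sigma(g)=\sum_\alpha\int a^{-d_\alpha}\,\Psi_a^{-1}\bigl(s_\alpha([a]g)\bigr)\,d\cE_{g_\alpha}(a).
\]
This is a bounded linear map $M_p\to S$, and \eqref{e:mult} gives
\[
\hat f(\Sigma g)=\int[a^{-1}]\Bigl(\sum_\alpha g_\alpha\hat f\bigl(s_\alpha([a]g)\bigr)\Bigr)d\cE(a)=\int g\,d\cE=g.
\]
If $g$ has weight $k$, then $\Sigma(g)=\sum\Pi_{k,g_\alpha}(s_\alpha g)$, which has $X$-weight $k$ by Proposition \ref{p:average}. A $\Lambda$-adic family is lifted by composing it with $\Sigma$.
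\end{proof}

\section{The radius of overconvergence of a character}\label{s:converse}
By Corollary \ref{c:contain}, only the inclusion in Theorem \ref{t:main}(2) remains to be proved. Fix $1<r<\rho$ and put
\[
\Omega^\circ=\{\abs{c_0}\leq r^3\}\times Y_r^\circ.
\]
The action of $a$ sends $c_0$ to $a^2c_0+(1-a^2)/24$. Since $\delta\leq r^p/(p\rho)$, for $a\in Z_r^\times$ the last term is bounded by $\max(r^2,r^4/2)$, by $\max(1,r^3/\rho)$, or by $1$, according as $p=2$, $p=3$, or $p\geq5$. Each of these is at most $r^3$. So $Z_r^\times$ preserves $\Omega^\circ$.

Say that a sequence in $\QQ_p[E_2,E_4,E_6]$ \emph{represents} $g\in M_p$ if it converges uniformly on $\Omega^\circ$ and its $q$-expansions tend to $g$. By Lemma \ref{l:upper},
\[
\sup_{\Omega^\circ}\abs{f(h^I)}\leq\max_m(m+1)(r/\rho)^m\,r^{\abs I}\leq Kr^{\abs I}.
\]
So every element of $\hat f(S_r)$ is represented by some sequence.

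\begin{lem}\label{l:homog}
Suppose $g$ has weight $k$ and is represented by some sequence. Then it is represented by a sequence of homogeneous forms whose weights tend to $k$. If the first sequence lies in $\cM$, the second may be taken in $\cM$.
\end{lem}
\begin{proof}
For a quasimodular form $F$ with homogeneous components $F_j$, and for large even $l$, consider the form of weight $l$
\[
P_lF=\kappa^{-1}\sum_j(1-\gamma^{l-j})G_{l-j}F_j.
\]
It lies in $\cM$ if $F$ does. By \eqref{e:R}, its value at $(c,y)\in\Omega^\circ$ is $(2\kappa)^{-1}(\psi_l(D)R_y)(0)$, where $\psi_l(x)=x^{l-2}F(x^{-1}\cdot(c,y))$. As $l\rightsquigarrow k$, the polynomials $\psi_l$ converge uniformly in $x\in Z_r$ and in $(c,y)$. The limit vanishes outside $Z_r^\times$ and is bounded by $\sup_{\Omega^\circ}\abs F$. So by \eqref{e:dist}, $P_lF$ converges uniformly on $\Omega^\circ$ to a function $PF$ bounded by $K\sup_{\Omega^\circ}\abs F$. By \eqref{e:eis}, the $q$-expansions of $P_lF$ tend to $\int a^k[a^{-1}]F\,d\cE$.

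If $(F^{(i)})$ represents $g$, it follows that $PF^{(i)}$ converges uniformly and that the corresponding integrals tend to $g$. Hence $P_{l_i}F^{(i)}$ represents $g$ for suitable $l_i\rightsquigarrow k$.
\end{proof}

\begin{lem}\label{l:noE2}
If $g\in M_k^\dagger$ is represented by some sequence, then it is represented by a sequence in $\cM$.
\end{lem}
\begin{proof}
By Lemma \ref{l:homog}, represent $g$ by homogeneous forms $F_i(E_2,E_4,E_6)$ of weights $k_i\to k$. Write $k=k_0+\ell\sigma$ with $k_0\in2\ZZ$ and $\sigma\in\ZZ_p$. For large $i$ we have $k_i=k_0+\ell\sigma_i$ with integers $\sigma_i\to\sigma$. Put $J=E_6/E_4$ and
\[
\Phi_i(\xi)=\frac{F_i(J(1-24\xi),E_4,E_6)}{J^{k_0/2}H^{\sigma_i}}\in\QQ_p(j)[\xi].
\]
In terms of $c_0$, the substitution is
\[
c_0=J\xi+(31c_1+252c_2)/E_4.
\]
Let $\mathcal V$ be a small affinoid neighbourhood of the Gauss point of the Berkovich $j$-line. Apply Proposition \ref{p:special} with a radius $r_0$ close to $1$. If $\mathcal V$ is small enough, the special points over $\mathcal V$ lie in $Y_{r_0}$, and $\abs{E_4}$ and $\abs{E_6}$ are close to $1$ at these points. We can therefore arrange that $\abs\xi\leq r$ implies $\abs{c_0}\leq r^3$ there. Also $H^{\sigma_i}\to H^\sigma$ uniformly on $Y_r$. Hence the $\Phi_i$ converge to an analytic function $\Phi$ on $\mathcal V\times\{\abs\xi\leq r\}$.

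Let $\mathcal K$ be the completion of $\QQ_p(j)$ for the Gauss norm, which is the supremum norm of $q$-expansions. The element $\xi_0=(1-E_2/J)/24$ lies in $\mathcal K$ and has norm at most $1$. We have $\Phi(\xi_0)=g^\circ$, where $g^\circ=g/(J^{k_0/2}H^\sigma)$. Since $g$ is overconvergent, we may shrink $\mathcal V$ so that $g^\circ$ is analytic on it.

We claim that $\Phi-g^\circ$ vanishes as a power series over $\mathcal K$. If not, one of its derivatives $\Xi$, possibly of order zero, has a simple zero at $\xi_0$. Choose $\xi_1\in\QQ_p(j)$ so close to $\xi_0$ that the strict inequalities in Hensel's lemma hold for $\Xi$ and $\xi_1$ at the Gauss point. They then hold uniformly on a smaller affinoid neighbourhood. Newton's iteration converges there, and its limit in $\mathcal K$ is $\xi_0$. So $E_2=J(1-24\xi_0)$ is analytic near the Gauss point. Every neighbourhood of that point contains an outer annulus of each supersingular disc. Thus $E_2$ is overconvergent, contrary to \cite{Koblitz,CGJ}. This proves the claim.

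Now substitute $\xi=(1-1/J)/24\in\ZZ_p[\![q]\!]$ into $\Phi=g^\circ$. We find that the $q$-expansions of $F_i(1,E_4,E_6)\in\cM$ tend to $g$. This sequence converges uniformly on $Y_r^\circ$, since it is the restriction of $(F_i)$ to $c_0=0$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{t:main}(2)]
Let $g\in\hat f(S_r)\cap M_k^\dagger$. By Lemmas \ref{l:noE2} and \ref{l:homog}, $g$ is represented by homogeneous forms $g_i\in\cM$ of weights $k_i\to k$. For large $i$ write $k=k_i+\ell\sigma_i$, with $\sigma_i\to0$ in $\ZZ_p$. By Lemma \ref{l:delta}, $H^{\sigma_i}\to1$ uniformly on $Y_r$. So the forms $g_iH^{\sigma_i}$ have weight $k$ and converge uniformly on $Y_r^\circ$. By \eqref{e:sup} they form a Cauchy sequence in $M_k^\dagger(w(r))$, and its limit is $g$.
\end{proof}

\end{document}
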